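\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Nil}{\mathcal Nil}
\newcommand{\F}{\mathbb F}
\newcommand{\bT}{\bar T}
\newcommand{\vp}{\varphi}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dash}{\text{--}}

\begin{document}

\title[The Krull filtration of $K$--$\U$]{The Krull filtration of the category of modules over an unstable algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

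\begin{abstract}
Schwartz characterized the Krull filtration of the category $\U$ of unstable modules using Lannes' $T$--functor, and Kuhn identified its successive quotients. We extend both theorems to the category of unstable modules over an arbitrary unstable algebra $K$, at all primes. We characterize every finite stage of the filtration, and identify the locally finite part of each quotient with a product of categories of equivariant Hopf modules. This is the whole quotient when $K$ is finitely generated as an algebra over the Steenrod algebra. For connected $K$, that condition is also necessary for all the quotients to be locally finite.
\end{abstract}

\maketitle

\section{Introduction}

Let $\U$ be the category of unstable modules over the mod $p$ Steenrod algebra $\A$, and write $\F=\F_p$. A map of spaces $Y\ra B$ makes $H^*(Y)$ a module in $\U$ over the unstable algebra $K=H^*(B)$. Borel equivariant cohomology is the standard example. We write $\C=K\dash\U$ for the category of such modules.

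Gabriel's Krull filtration \cite{G} of $\C$ is the sequence of localizing subcategories
$$0=\C_{-1}\subset \C_0\subset\C_1\subset\C_2\subset\dots$$
in which $\C_d/\C_{d-1}$ is generated by the simple objects of $\C/\C_{d-1}$.

For $K=\F$, this is described by two theorems. Schwartz \cite[Thm.~6.2.4]{S} showed that $M\in\U_d$ exactly when $\bT^{d+1}M=0$, where $\bT$ is the reduced Lannes functor. Kuhn \cite[Thm.~1.3]{K} showed that $\bT^d$ induces an equivalence
\begin{equation}\label{kuhn}
\U_d/\U_{d-1}\simeq\Sigma_d\dash\U_0,
\end{equation}
with inverse $N\mapsto (N\otimes F(1)^{\otimes d})^{\Sigma_d}$. Here $F(m)$ is the free unstable module on a class of degree $m$.

We extend these theorems to every unstable algebra $K$. Krull dimension turns out to be the sum of two numbers: a rank, as in Quillen's stratification, and a polynomial degree, as in Schwartz's theorem.

\subsection{A characterization of $\C_d$}

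For a finite dimensional $\F$--vector space $E$, let $H_E=H^*(BE)$, and let $T_E$ be left adjoint to $H_E\otimes-$. A \emph{point} of $K$ is a map of unstable algebras $\vp:K\ra H_E$. Its \emph{rank} is $|\vp|=\dim E$, and it is \emph{finite} if $H_E$ is a finitely generated $K$--module. The component $T_E(M;\vp)$ of $T_EM$ will be written $M_\vp$.

Let $\vp[n]$ be the pullback of $\vp$ to $E\oplus\F^n$. Let $\epsilon_i$ be the idempotent endomorphism of $E\oplus\F^n$ that sets the $i$th coordinate of $\F^n$ to zero. We define
$$\bT^n_\vp M=\bigcap_{i=1}^n\ker\{\epsilon_{i*}:M_{\vp[n]}\ra M_{\vp[n]}\},$$
so that $\bT^0_\vp M=M_\vp$. Let $\PP_d\subset\C$ consist of those $M$ with $\bT^n_\vp M=0$ whenever $\vp$ is finite and $|\vp|+n>d$.

Call $M$ \emph{tame} if each nonzero quotient of $M$ has a nonzero subobject on which $K$ acts through a Noetherian quotient algebra. Call $K$ \emph{$\A$--finitely generated} if it is generated as an algebra by a finitely generated unstable submodule. This includes Noetherian algebras, and also algebras such as $H^*(K(\mathbb Z/p,n))$.

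\begin{thm}\label{char thm}
Let $K$ be any unstable algebra. Then $M\in\C_d$ if and only if $M\in\PP_d$ and $M$ is tame. If $K$ is $\A$--finitely generated, then $\C_d=\PP_d$.
\end{thm}

Tameness cannot be omitted in general. See Example \ref{tame ex}.

\subsection{The quotient category $\C_d/\C_{d-1}$ and consequences}

Addition in $E$ makes $K_\vp$ an $H_E$--comodule algebra. A \emph{Hopf module over $\vp$} is an object $N\in K_\vp\dash\U$ with an $\A$--linear coaction $\kappa:N\ra H_E\otimes N$ satisfying $\kappa(ax)=\kappa(a)\kappa(x)$. Let $\HH_\vp$ be the category of these.

The stabilizer $W_\vp\subset GL(E)$ of $\vp$ acts on $K_\vp$ and on $H_E$. For fixed $d\geq|\vp|$, put
$$G_\vp=W_\vp\times\Sigma_{d-|\vp|},\qquad D_\vp=\bT_\vp^{\,d-|\vp|}.$$
Let $G_\vp\dash\HH_\vp$ be the category of Hopf modules with an $\A$--linear $G_\vp$--action for which the module and comodule structure maps are equivariant. Then $D_\vp$ takes values in this category. In the other direction, we set
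$$\Psi_\vp N=(N\otimes F(1)^{\otimes (d-|\vp|)})^{G_\vp},$$
with $K$ acting on $N$ through $K\ra K_\vp$.

A superscript $\lf$ denotes the subcategory of locally finite objects, that is, directed unions of subobjects of finite length.

\begin{thm}\label{layer thm}
For every unstable algebra $K$ and every $d\geq0$, the functors $D_\vp$ induce an equivalence
$$D:(\C_d/\C_{d-1})^{\lf}\simeq\prod_{\vp}\ G_\vp\dash\HH_\vp^{\lf}.$$
The product runs over the isomorphism classes of finite points of rank at most $d$. An inverse sends $(N_\vp)$ to $\bigoplus_\vp\Psi_\vp N_\vp$.
\end{thm}

The next theorem says when this describes the entire quotient.

\begin{thm}\label{fg thm}
{\bf (a)} If $K$ is $\A$--finitely generated, then every object of $\C_d/\C_{d-1}$ is locally finite, and the product above is finite. Moreover, $\HH_\vp^{\lf}$ consists of the Hopf modules whose primitives lie in $\U_0$.

\noindent{\bf (b)} If $K$ is connected and every object of $\C_0$ is locally finite, then $K$ is $\A$--finitely generated.
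\end{thm}

When $K=\F$, the only finite point has rank $0$, and we recover Schwartz's theorem and (\ref{kuhn}). For general $K$, the functor $D$ need not even be full on all of $\C_d/\C_{d-1}$. See Example \ref{full ex}.

We also obtain all the simple objects. Let $B_\vp$ be the image of $K_\vp\ra H_E$, the coaction followed by the augmentation of $K_\vp$.

\begin{cor}\label{simple cor}
For every $K$, the simple objects of $\C/\C_{d-1}$ are represented, without repetition, by the modules $\Psi_\vp(B_\vp\otimes\Sigma^sS)$. Here $\vp$ is as in Theorem \ref{layer thm}, $s\geq0$, and $S$ runs through the simple $\F[G_\vp]$--modules.
\end{cor}

For Noetherian algebras, the adjunction and the recursive description of \cite[Thms.~1.3 and 1.4]{K} extend as well.

\begin{thm}\label{noeth thm}
Let $K$ be Noetherian. Then $\Psi_\vp$ is right adjoint to $D_\vp:\C_d\ra G_\vp\dash\HH_\vp^{\lf}$, and each $M\in\C_d$ fits into a natural exact sequence
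$$0\ra M'\ra M\ra\bigoplus_\vp\Psi_\vp D_\vp M\ra M''\ra0$$
with $M',M''\in\C_{d-1}$. Every finitely generated object of $\C$ lies in some $\C_d$.
\end{thm}

For other algebras, the filtration may continue through infinite ordinals. We do not determine those stages.

\subsection{Relation to earlier work}

Our use of the operation $P_0$ in Proposition \ref{critical prop} is adapted from Kuhn's proof of Schwartz's theorem, and Proposition \ref{counit prop} extends his calculation of a counit \cite[\S\S5, 7]{K}. His adjunction does not extend to arbitrary $K$ (Example \ref{adjoint ex}). We replace it by a lemma on lifting subobjects.

Finite points were introduced by Rector \cite{R}. Their kernels and the components $K_\vp$ were studied by Dwyer and Wilkerson \cite{DW}, and the coactions on these components appear in the work of Henn, Lannes, and Schwartz \cite{HLS}. See \cite[\S2]{Hd} for a survey.

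For Noetherian $K$, injective objects of $\C$ were studied by Lannes and Zarati \cite{LZ} (when $K=H_V$), Henn \cite{H}, and Meyer \cite{M}. Modules finitely generated over the ring $K$, for which no symmetric groups appear, are treated in \cite{H}. When $K=H_V$ and $p=2$, their filtration by codimension of support is analyzed in \cite{BLSZ}. Bloede \cite{B} describes quotients of categories of polynomial functors on categories of elements, an analogue of our problem modulo nilpotents.

\subsection{Organization of the paper}

Sections \ref{ab sec} and \ref{U sec} contain background. We study $\PP_d$ in \S\ref{P sec} and Hopf modules in \S\ref{H sec}. Theorems \ref{char thm} and \ref{fg thm} are proved in \S\ref{char sec}, and Theorem \ref{layer thm} in \S\ref{layer sec}. The last section has the proof of Theorem \ref{noeth thm} and examples.

\section{Background: abelian categories}\label{ab sec}

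A subcategory is \emph{localizing} if it is closed under subobjects, quotients, extensions, and sums. A simple object of $\C/\C_{d-1}$ can be represented by a module with no nonzero subobject in $\C_{d-1}$. Thus $\C_d$ is the smallest localizing subcategory containing every module whose proper quotients all lie in $\C_{d-1}$. By induction, if $K'$ is a quotient algebra of $K$, then $(K'\dash\U)_d\subset\C_d$.

The tame modules form the localizing subcategory generated by the modules over Noetherian quotients of $K$. If $M$ is tame, so is $F\otimes M$ for all $F\in\U$.

An exact functor which annihilates no nonzero object is faithful and reflects isomorphisms. Under such a functor, an object whose image has finite length itself has finite length.

\section{Background: unstable modules}\label{U sec}

The results quoted here can be found in \cite{L}, \cite[Chs.~1--3, 6]{S}, and \cite[\S3]{K}.

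\subsection{The operation $P_0$ and nilpotence}

Let $P_0x=Sq^{|x|}x$ if $p=2$. If $p$ is odd, let $P_0x=\beta^eP^kx$, where $|x|=2k+e$ and $e\in\{0,1\}$. This operation is linear, is the identity in degree $0$, and strictly raises positive degrees. For $A\in\U$, the image $P_0A$ is a submodule, and $A/P_0A$ is the largest quotient of $A$ that is a suspension.

A module is \emph{reduced} if it contains no nonzero suspension. If $A\neq0$ is reduced, it follows that $P_0^jA\neq0$ for all $j$.

Let $\Nil_s$ be the localizing subcategory of $\U$ generated by $s$--fold suspensions, and let $nil_sA$ be the largest submodule of $A$ in $\Nil_s$. Then $nil_sA/nil_{s+1}A$ is the $s$--fold suspension of a reduced module. In an unstable algebra, the elements of a submodule lying in $\Nil_1$ are nilpotent.

If $A$ is finitely generated, then so are its submodules, and $nil_sA=0$ for large $s$. Every module in $\U_0$ embeds in an injective of $\U$ which lies in $\U_0$, namely a sum of Brown--Gitler modules.

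\subsection{Lannes' functor}

The functor $T_V$ is covariant in $V$, and $T_UT_V=T_{V\oplus U}$. We write $T=T_\F=\mathrm{Id}\oplus\bT$. Let $X(V)$ be the profinite set of points $K\ra H_V$.

\begin{thm}\label{T thm}
{\bf (a)} $T_V$ is exact, commutes with tensor products and suspension, and preserves unstable algebras and reduced modules. Its defining adjunction restricts to algebras, and to modules over $K$ and $T_VK$.

\noindent{\bf (b)} $(T_VK)^0$ is the ring of locally constant functions $X(V)\ra\F$.

\noindent{\bf (c)} $T_VF(m)\simeq\bigoplus_iF(m-i)\otimes H_i(BV)$. The maps $(\alpha,1):U\oplus E\ra E$ induce an isomorphism $T_UH_E\simeq\prod_{\alpha\in\Hom(U,E)}H_E$.

\noindent{\bf (d)} $\bT A=0$ if and only if $A\in\U_0$.

\noindent{\bf (e)} $A\in\Nil_s$ if and only if every $T_VA$ vanishes in degrees below $s$.
\end{thm}

The module $H_V\otimes(T_VA/P_0T_VA)$ is a suspension, so any map to it from $A$ kills $P_0A$. Taking adjoints and iterating gives
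\begin{equation}\label{P0}
T_V(P_0^jA)\subset P_0^jT_VA.
\end{equation}

By (c), $T_V$ preserves finitely generated modules, and each of these is killed by a power of $\bT$. The following fact is well known.

\begin{lem}\label{tensor lem}
If $A,B\in\U$ are finitely generated, so is $A\otimes B$.
\end{lem}
\begin{proof}
Suppose $\bT^mA=\bT^nB=0$, and induct on $m+n$. We may assume $m,n>0$ and, by the nilpotent filtration, that $A$ and $B$ are reduced. Then $\bT^{m-1}A$ is reduced and locally finite, and so is concentrated in degree $0$. As $A/P_0^2A\in\Nil_1$, we get $\bT^{m-1}(A/P_0^2A)=0$, and similarly for $B$. By induction, $(A\otimes B)/(P_0^2A\otimes P_0^2B)$ is finitely generated. Finally, $P_0^2A\otimes P_0^2B=P_0(P_0A\otimes P_0B)$ is decomposable in positive degrees, and is finite in degree $0$.
\end{proof}

\subsection{Components}

Let $\psi\in X(V)$, and let $\mathfrak m_\psi\subset(T_VK)^0$ be the ideal of functions vanishing at $\psi$. By definition, $M_\psi=T_VM/\mathfrak m_\psi T_VM$. This is the stalk at $\psi$ of $T_VM$, viewed as a sheaf on $X(V)$.

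Thus $M\mapsto M_\psi$ is exact and preserves colimits, and an element of $T_VM$ is zero if it is zero in every stalk. The algebra $K_\psi$ is connected. If $K$ acts through a quotient $K'$, the stalks at points of $K'$ can be computed over either algebra, and the other stalks vanish.

Since $T_U$ is exact and $T_U\mathfrak m_\psi=\mathfrak m_\psi$, we have
\begin{equation}\label{stalk}
T_U(M_\psi)=T_{V\oplus U}M/\mathfrak m_\psi T_{V\oplus U}M.
\end{equation}
This has stalk $M_\chi$ at each $\chi\in X(V\oplus U)$ extending $\psi$, and zero stalks elsewhere.

A \emph{morphism} $\alpha:\psi\ra\psi'$ of points is a linear map with $\alpha^*\psi'=\psi$. It induces $\alpha_*:M_\psi\ra M_{\psi'}$. A point is \emph{trivial} if it vanishes in positive degrees.

\begin{lem}[compare {\cite[Prop.~4.4]{DW}}]\label{finite lem}
A point $\vp\in X(E)$ is finite if and only if it is nontrivial on every line in $E$. In that case, $K/\ker\vp$ is Noetherian.
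\end{lem}
\begin{proof}
Necessity is clear. Conversely, if $\vp$ is nontrivial on every line, then all points of $Q=H_E/\vp(K^{>0})H_E$ are trivial. By Theorem \ref{T thm}(b,e), $Q^{>0}\in\Nil_1$. So $Q$ is finite, and hence $\vp$ is finite. The last statement is the Artin--Tate lemma.
\end{proof}

Write $\vp[U]$ for the pullback of $\vp$ to $E\oplus U$. By the lemma, if $\psi$ and $\vp$ are finite, then
\begin{equation}\label{morphisms}
\text{every morphism $\psi[U]\ra\vp$ has kernel exactly $U$.}
\end{equation}

\section{Properties of $\PP_d$}\label{P sec}

The functor $\bT^n_\vp$ is the image of the idempotent $c_n=\prod_{i=1}^n(1-\epsilon_{i*})$. It is therefore exact and preserves colimits, and $\PP_d$ is localizing. Points of rank $0$ are finite, so $\PP_{-1}=0$.

The commuting idempotents $\epsilon_{i*}$ give the usual cross effect decomposition
\begin{equation}\label{cross}
M_{\vp[n]}\simeq\bigoplus_{S\subset\{1,\dots,n\}}\bT^{|S|}_\vp M .
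\end{equation}
So, for $M\in\PP_d$ and $\vp$ finite, $U\mapsto M_{\vp[U]}$ is a polynomial functor of degree at most $d-|\vp|$.

\begin{lem}\label{mono lem}
If $\bT^m_\psi M\neq0$, then $\bT^n_\vp M\neq0$ for every $n\leq m$ and every restriction $\vp$ of $\psi$ to a subspace.
\end{lem}
\begin{proof}
By (\ref{stalk}), $M_{\psi[m]}$ is a quotient of some $T_U(M_{\vp[n]})$, compatibly with $c_n$. The idempotent $c_m$ is a multiple of $c_n$.
\end{proof}

\begin{lem}\label{support lem}
Let $M\in\PP_d$ and $\psi\in X(V)$, with $M_\psi\neq0$. Then $\psi$ is pulled back from a finite point $\vp$ on a quotient of $V$, and $M_\vp\neq0$.
\end{lem}
\begin{proof}
Suppose $V=\langle v\rangle\oplus V'$, with $\psi$ trivial on $\langle v\rangle$. By induction on $\dim V$ and Lemmas \ref{finite lem} and \ref{mono lem}, it suffices to show that $\psi$ is pulled back from $V'$. Suppose it is not.

Let $n=d+1$. Let $\chi$ be the pullback of $\psi$ along the map $\F^n\oplus V'\ra V$ which sends each basis vector of $\F^n$ to $v$. Then $M_\psi$ is a retract of $M_\chi$, so $M_\chi\neq0$. The restriction of $\chi$ to $\F^n$ is $\xi[n]$, with $\xi$ of rank $0$. Since $c_n$ kills $M_{\xi[n]}$, it kills $T_{V'}(M_{\xi[n]})$.

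The point $\chi$ is not in the image of any $\epsilon_i^*$, as one sees by restricting to the sum of $V'$ and the $i$th axis. These images are closed. Choose a locally constant function $e$ which vanishes on them, with $e(\chi)=1$. Then $\epsilon_{i*}e=0$ for all $i$. So $ex=c_n(ex)=0$ for all $x\in T_{V'}(M_{\xi[n]})$. By (\ref{stalk}), $M_\chi=0$, a contradiction.
\end{proof}

\begin{lem}\label{detect lem}
Let $M\in\PP_d$ and $V=\F^d$. For every $V'$, the map
$$T_{V'}M\ra\prod_{\alpha:V'\ra V}T_VM$$
is injective.
\end{lem}
\begin{proof}
A nonzero element is nonzero in some stalk. By Lemma \ref{support lem}, this stalk has the form $M_{\vp[m]}$ with $\vp$ finite. In (\ref{cross}), the element has a nonzero component indexed by some $S$ with $|\vp|+|S|\leq d$. It then survives the coordinate projection to $E\oplus\F^S$, which is a retract of $V$.
\end{proof}

\section{Hopf modules}\label{H sec}

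\subsection{Basic properties}

Let $\vp\in X(E)$ be any point. Addition makes $T_E$ a monad, and an $H_E$--coaction on $N$ is adjoint to an action $\mu:T_EN\ra N$ of this monad. The free action on $T_EM$ descends to $M_\vp$ by (\ref{stalk}). We use three formal consequences.

\smallskip
\noindent{\bf (H1)} For $N\in\HH_\vp$, restriction gives $\Hom_{\HH_\vp}(M_\vp,N)\simeq\Hom_\C(M,N)$. The inverse is $f\mapsto\mu\circ T_Ef$.

\smallskip
\noindent{\bf (H2)} The forgetful functor $\HH_\vp\ra K_\vp\dash\U$ has right adjoint $Q\mapsto H_E\otimes Q$.

\smallskip
\noindent{\bf (H3)} A morphism $\alpha:\vp\ra\psi$ makes a Hopf module over $\psi$ into one over $\vp$, and $\alpha_*:M_\vp\ra M_\psi$ is then a map of Hopf modules. In particular, $D_\vp M\in G_\vp\dash\HH_\vp$.

\smallskip
Let $PN$ denote the primitives of a comodule $N$. A nonzero comodule has nonzero primitives, since its elements of lowest degree are primitive.

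For $\alpha:U\ra E$, put $\theta_\alpha=\mu\circ T_\alpha:T_UN\ra N$. These maps assemble to
$$\theta:T_UN\ra\prod_{\alpha\in\Hom(U,E)}N.$$
When $N=M_\vp$, the map $\theta_\alpha$ is induced by $(1,\alpha):E\oplus U\ra E$. By Theorem \ref{T thm}(c,d), $\theta$ is an isomorphism when $N=H_E\otimes Q$ with $Q\in\U_0$.

\begin{lem}\label{theta lem}
Let $N\in\HH_\vp$.

\noindent{\bf (a)} If $\theta$ is injective for $U=\F$, then $PN\in\U_0$. If $PN\in\U_0$, then $\theta$ is injective for all $U$.

\noindent{\bf (b)} If $\vp$ is finite, then $\theta$ is surjective for all $U$.
\end{lem}
\begin{proof}
(a) On $T(PN)$, each $\theta_\alpha$ is the projection to $PN$. So injectivity forces $\bT PN=0$. Conversely, embed $PN$ in an injective $Q$ lying in $\U_0$, and extend to a map $N\ra Q$. The associated comodule map $N\ra H_E\otimes Q$ is injective on primitives, and hence injective. The claim follows by naturality of $\theta$.

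(b) The points $(1,\alpha)^*\vp\in X(E\oplus U)$ are distinct, because they are trivial on different sets of lines. Choose idempotents $e_\alpha\in(T_UK_\vp)^0$ separating them. For $x\in N\subset T_UN$, we have $\theta_\beta(e_\alpha x)=\delta_{\alpha\beta}x$.
\end{proof}

Thus, for finite $\vp$, the condition $PN\in\U_0$ says that $\theta$ is an isomorphism. It is therefore inherited by subobjects and quotients.

A function $z\in(T_UK)^0$ acts on the factor indexed by $\alpha$ as the scalar $z(\alpha^*\vp)$. So, whenever $\theta$ is an isomorphism, the stalks of the $K$--module $N$ are
\begin{equation}\label{N stalk}
N_\psi\simeq\prod_{\alpha:\psi\ra\vp}N.
\end{equation}
For finite $\vp$ and $\psi\in X(E')$, and $F\in\U$, we then deduce from (\ref{morphisms}) that
\begin{equation}\label{N tensor}
\bT^m_\psi(N\otimes F)\simeq\prod_{\alpha:\psi\ra\vp}N\otimes T_{E'}\bT^mF.
\end{equation}

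\begin{lem}\label{top lem}
If $M\in\PP_d$ and $\vp$ is finite of rank at most $d$, then $PD_\vp M\in\U_0$.
\end{lem}
\begin{proof}
Let $n=d-|\vp|$ and $N=D_\vp M$. By (\ref{stalk}), an element of $TN$ is determined by its images in the modules $c_nM_\chi$, where $\chi\in X(E\oplus\F^n\oplus\F)$ extends $\vp[n]$.

Suppose $c_nM_\chi\neq0$. By Lemma \ref{support lem}, $\chi$ is pulled back from a finite point on the quotient by a subspace $V_0$. This subspace contains $\F^n$ and meets $E$ trivially. If $V_0=\F^n$, then $c_nM_\chi=\bT^n_\psi M$ with $\psi$ finite of rank $|\vp|+1$, and this is zero. So $\chi$ is the pullback of $\vp[n]$ along the map induced by some $(1,\alpha):E\oplus\F\ra E$.

Then $\theta_\alpha$ factors through the induced map $c_nM_\chi\ra N$. After an automorphism of $E\oplus\F$, this map is the projection
$$c_nM_{\vp[n+1]}=\bT^n_\vp M\oplus\bT^{n+1}_\vp M\ra\bT^n_\vp M,$$
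which is an isomorphism. Hence $\theta$ is injective, and Lemma \ref{theta lem} applies.
\end{proof}

\begin{lem}\label{simple lem}
The simple objects of $G_\vp\dash\HH_\vp$ are, without repetition, the $B_\vp\otimes\Sigma^sS$, with $s\geq0$ and $S$ a simple $\F[G_\vp]$--module. The simple objects of $\HH_\vp$ are the $\Sigma^sB_\vp$.
\end{lem}
\begin{proof}
The Hopf module $B_\vp\otimes\Sigma^sS$ is generated by its primitives $\Sigma^sS$. So it is simple, and it determines $s$ and $S$.

Let $N$ be simple, with lowest degree $s$, and choose a simple quotient $S$ of $N^s$. By (H2), there is a nonzero equivariant map $N\ra H_E\otimes\Sigma^sS$. It is injective, and its image contains the primitives. So the image is $B_\vp\otimes\Sigma^sS$. The same argument applies without the group.
\end{proof}

In particular, finite length and local finiteness do not depend on whether we remember the group. A Hopf module of finite length has finite dimensional primitives, so $PN\in\U_0$ for all $N\in\HH_\vp^{\lf}$.

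\subsection{Finiteness}

In this subsection, $K$ is $\A$--finitely generated and $\vp$ is finite. Then each $X(V)$ is finite, and $K_\vp$ is $\A$--finitely generated.

\begin{prop}\label{lf prop}
If $N\in\HH_\vp$ and $PN\in\U_0$, then $N$ is locally finite.
\end{prop}
\begin{proof}
Let $J$ be the kernel of $K_\vp\ra B_\vp$. It is a Hopf submodule of $K_\vp$.

We first show that $N$ has a simple subobject if $N\neq0$. Choose a nonzero primitive $x$ killed by $\A^{>0}$. Then $K_\vp x\simeq\Sigma^sL$, where $L$ is a quotient of $K_\vp$, both as an algebra and as a Hopf module. For $L$, the map $\theta$ is an isomorphism of algebras.

Let $e_0\in TL$ be the idempotent of the factor indexed by $\alpha=0$. It kills $\bT L=\ker\theta_0$, and it acts as the identity on $TQ$, where $Q=L^{>0}/(L^{>0})^2$. So $\bT Q=0$. Being locally finite and finitely generated over $\A$, the module $Q$ is finite. Thus $L$ is Noetherian.

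The ideal $JL$ vanishes in degree $0$. Using $\theta$, so does each $T_U(JL)$. Hence $JL\in\Nil_1$, and it is a nilpotent ideal. So $N$ has a nonzero Hopf submodule killed by $J$. In this submodule, a nonzero primitive killed by $\A^{>0}$ generates a suspension of $B_\vp$, which is simple.

Next we show that $J$ is finitely generated as an $\A$--invariant ideal. The algebra $B_\vp$ is finitely generated, since $H_E$ is finite over it. Choose $a_1,\dots,a_m$ which generate $K_\vp$ as an algebra over $\A$, and whose images generate $B_\vp$ as an algebra. Only finitely many of the elements $Sq^ia_j$ (or $\beta a_j$, $P^ia_j$) are nonzero, and each is congruent modulo $J$ to a polynomial in the $a_j$. Let $J_0\subset J$ be the invariant ideal generated by the differences. By the Cartan formula, the $a_j$ generate $K_\vp/J_0$ as an algebra. So $J/J_0$ is finitely generated, and then so is $J$. It follows that each $\Sigma^sB_\vp$ is finitely presented in $K_\vp\dash\U$.

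Now let $N_0\subset N$ be the sum of the subobjects of finite length. If $N_0\neq N$, then $N/N_0$ has a simple subobject $S$. Choose a Hopf submodule $N_1\subset N$ which maps onto $S$ and is finitely generated in $K_\vp\dash\U$. (Take one generated by a finite dimensional subcomodule.) The kernel of $N_1\ra S$ is finitely generated and lies in $N_0$, so it has finite length. Then $N_1\subset N_0$, a contradiction.
\end{proof}

\begin{prop}\label{length prop}
If $M\in\PP_d$ is finitely generated in $\C$, then $D_\vp M$ has finite length.
\end{prop}
\begin{proof}
By Lemma \ref{top lem} and Proposition \ref{lf prop}, it suffices to show that $D_\vp M$ is finitely generated in $K_\vp\dash\U$. Let $n=d-|\vp|$, $U=\F^n$, and $V=E\oplus U$. As $D_\vp M$ is a direct summand of $M_{\vp[U]}$, it is enough to treat the latter.

Let $I$ be the kernel of $K_{\vp[U]}\ra K_\vp$. We claim that $I^{n+1}M_{\vp[U]}=0$. Given $a_1,\dots,a_{n+1}\in I$ and $x\in M_{\vp[U]}$, place these elements in separate copies of $U$ and multiply them in $M_{\vp[U^{n+2}]}$. The product is killed by the projection that forgets any one of the first $n+1$ copies. So it lies in the summands of (\ref{cross}) with $|S|>n$, and is zero. The sum map $U^{n+2}\ra U$ sends it to $a_1\cdots a_{n+1}x$, proving the claim.

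Choose finitely generated unstable submodules $F\subset K$ and $A\subset M$ which generate $K$ as an algebra and $M$ as a $K$--module. Write $T_VF=T_EF\oplus F'$, where $F'$ maps into $I$. By the claim, $M_{\vp[U]}$ is generated over $K_\vp$ by the image of $\bigoplus_{j\leq n}F'^{\otimes j}\otimes T_VA$. This is finitely generated over $\A$, by Lemma \ref{tensor lem}.
\end{proof}

\section{Proof of Theorems \ref{char thm} and \ref{fg thm}}\label{char sec}

The algebra $K$ is again arbitrary. The inclusion $\C_d\subset\PP_d$ comes from the following proposition.

\begin{prop}\label{critical prop}
Suppose that every proper quotient of $M$ lies in $\PP_{d-1}$. Then $M\in\PP_d$. Moreover, if $\vp$ is finite, $|\vp|+n\geq d$, and $\bT^n_\vp M\neq0$, then $M$ has a nonzero subobject killed by $\ker\vp$.
\end{prop}
\begin{proof}
By hypothesis, every nonzero subobject $M'\subset M$ satisfies
\begin{equation}\label{same}
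\bT^m_\psi M'=\bT^m_\psi M\quad\text{for $\psi$ finite and }|\psi|+m\geq d.
\end{equation}

Let $\vp\in X(E)$ and $n$ be as in the second statement. Put $I=\ker\vp$, $L=K/I$, and $\chi=\vp[n]$. As $K_\chi$ is connected and $L_\chi\neq0$, the ideal $I_\chi$ vanishes in degree $0$. So $(I^kM)_\chi=I_\chi^kM_\chi$ vanishes in degrees below $k$. By (\ref{same}), $I^kM=0$ for large $k$. The last nonzero $I^jM$ is a subobject $M'$ killed by $I$. This proves the second statement.

We claim that, in addition, $\bT_\vp^{n+1}M=0$. Write $M'=\Sigma^sR$, with $R$ unstable and $s$ maximal. Then $L\cdot P_0R$ is a nonzero subobject of $R$. Put $N=\bT^n_\vp R$. By (\ref{same}) and (\ref{P0}),
$$N=\bT^n_\vp(L\cdot P_0R)\subset c_n(L_\chi\cdot P_0R_\chi).$$
Since $L\subset H_E$, formula (\ref{N tensor}) shows that $\bT^m_\vp L=0$ for $m>0$. So $L_{\vp[U]}=L_\vp$ for all $U$, and we get $N=L_\vp\cdot P_0N$. As $P_0$ raises positive degrees, induction on degree gives $N=L_\vp\cdot N^0$.

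Applying $T$ gives $TN=T(L_\vp)\cdot N^0$. By (\ref{stalk}), $TN$ maps onto $c_nR_{\vp[n+1]}$. So this last module is spanned by products of elements of $L_{\vp[1]}=L_\vp$ and $N^0$. These are fixed by $\epsilon_{n+1}$, so $\bT^{n+1}_\vp R=0$. The claim follows from (\ref{same}).

Now suppose that $\bT^m_\psi M\neq0$, with $\psi$ finite and $|\psi|+m>d$. If $m>0$, then Lemma \ref{mono lem} lets us apply the claim to $(\psi,m-1)$, which is a contradiction.

If $m=0$, let $\vp$ be the restriction of $\psi$ to a hyperplane $E$. Then $M_\vp\neq0$, so there is a nonzero $M'\subset M$ which is a module over $L=K/\ker\vp$. By (\ref{same}), $M'_\psi\neq0$. Hence $L_\psi\neq0$, and so $(H_E)_\psi\neq0$. By (\ref{N stalk}), there is a morphism $\psi\ra\vp$. This is impossible by (\ref{morphisms}), since $|\psi|>|\vp|$.
\end{proof}

The preceding proposition gives no tame subobject when $M$ already lies in $\PP_{d-1}$. The next one covers that case.

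\begin{prop}\label{tame prop}
If $M\in\PP_d$ and every proper quotient of $M$ is tame, then $M$ is tame.
\end{prop}
\begin{proof}
Suppose not. Then $M\neq0$, and $M$ has no nonzero tame subobject. Replacing $K$ by $K/\Ann M$, we may assume that $K$ acts faithfully. We will show that $K$ is Noetherian, which is a contradiction. Let $V=\F^d$.

\smallskip
\noindent\emph{Step 1. If $F\subset K$ and $A\subset M$ are nonzero unstable submodules, then $FA\neq0$.}

Otherwise $FM$ is a quotient of $F\otimes(M/KA)$, and so is tame. Then $FM=0$, contrary to faithfulness.

\smallskip
\noindent\emph{Step 2. For $1\leq i\leq k$, let $F_i=\Sigma^{s_i}R_i\subset K$ be nonzero and finitely generated, with $R_i$ reduced. Put $Z_i=(T_VF_i)^{s_i}$. Then $Z_1\cdots Z_k\cdot T_VM\neq0$.}

Choose a nonzero finitely generated unstable submodule $A\subset M$. By Lemma \ref{tensor lem}, there is a $t$ with $nil_{t+1}(F_1\cdots F_kA)=0$. Let
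$$F_i'=\Sigma^{s_i}P_0^tR_i,\qquad A'=F_1'\cdots F_k'A.$$
By Step 1, $A'\neq0$, and so $A'\notin\Nil_{t+1}$. By Theorem \ref{T thm}(e) and Lemma \ref{detect lem}, $T_VA'$ is nonzero in some degree at most $t$. But (\ref{P0}) shows that $T_VF_i'$ lies in $Z_i$ in these degrees. So, in these degrees, $T_VA'$ lies in $Z_1\cdots Z_k\cdot T_VM$.

\smallskip
\noindent\emph{Step 3. $K$ is reduced.}

If not, it contains a submodule $F_1$ as in Step 2 with $s_1>0$. Then $Z_1$ is a finite dimensional space of nilpotent elements of $T_VK$. So $Z_1^k=0$ for some $k$, contradicting Step 2.

\smallskip
\noindent\emph{Step 4. $K$ is Noetherian.}

We can now apply Step 2 with $k=2$ and $s_1=s_2=0$. For any nonzero finitely generated unstable submodules $F,F'\subset K$, it provides a point $\psi$ with
\begin{equation}\label{two}
M_\psi\neq0,\qquad\psi(F)\neq0,\qquad\psi(F')\neq0.
\end{equation}
Let $\vp\in X(E)$ be a finite point of maximal rank with $M_\vp\neq0$. Fix such an $F$, and let $Y$ be the open and closed set of $y\in X(E)$ with $y(F)\neq0$.

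By Lemma \ref{support lem}, each $\psi$ with $M_\psi\neq0$ is the pullback, along some linear map, of a point $y\in X(E)$. If $\psi(F)\neq0$, then $y\in Y$. So (\ref{two}) forces $\bigcap_{y\in Y}\ker y=0$. That is, $K$ embeds in $H_E\otimes C(Y)$, where $C(Y)$ is the ring of locally constant functions on $Y$.

Apply $T_E$ and look in degree $0$. We find that the map $\End(E)\times Y\ra X(E)$ has dense image, and so is onto by compactness. Thus $\vp=\alpha^*y$ for some $y\in Y$. As $\vp$ is finite, $\alpha$ is invertible, and so $\vp(F)\neq0$. Since $F$ was arbitrary, $\ker\vp=0$. Now apply Lemma \ref{finite lem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char thm}]
By induction on $d$ and the two propositions, every module in $\C_d$ is tame and lies in $\PP_d$.

Suppose that $K$ is $\A$--finitely generated, and assume inductively that $\C_{d-1}=\PP_{d-1}$. The exact functor $D=(D_\vp)$ has finitely many components, and its kernel on $\PP_d$ is $\C_{d-1}$. By Proposition \ref{length prop}, each finitely generated $M\in\PP_d$ therefore has finite length in $\C/\C_{d-1}$. So $\PP_d=\C_d$.

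Finally, let $K$ be arbitrary, and let $M\in\PP_d$ be tame. Each nonzero quotient of $M$ has a nonzero subobject which is a module over a Noetherian quotient $K'$ of $K$. By the case just proved, this subobject lies in $(K'\dash\U)_d\subset\C_d$. So $M$ equals its largest subobject in $\C_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg thm}]
We have just seen that finitely generated modules in $\C_d$ have finite length in the quotient. With Proposition \ref{lf prop} and the remark after Lemma \ref{simple lem}, this gives (a).

For (b), the cyclic module $K/((K^{>0})^2+\A^{>0}K^{>0})$ is an extension of a simple object by a sum of simple objects, so it lies in $\C_0$. If it is locally finite, then it has finite length and is finite dimensional. Lifts of a basis then generate $K$ as an algebra over $\A$.
\end{proof}

\section{The identification of $\C_d/\C_{d-1}$}\label{layer sec}

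By Theorem \ref{char thm}, $\C_d\cap\PP_{d-1}=\C_{d-1}$. So $D$ induces an exact functor on $\C_d/\C_{d-1}$ which preserves colimits and annihilates no nonzero object. Theorem \ref{layer thm} will follow from the next three propositions.

\begin{prop}\label{fl prop}
$D$ preserves objects of finite length.
\end{prop}
\begin{proof}
Represent a simple object by a module $M$ whose proper quotients lie in $\C_{d-1}$. Some $D_\vp M$ is nonzero. By Proposition \ref{critical prop}, we may replace $M$ by a nonzero finitely generated subobject killed by $\ker\vp$. Now apply Proposition \ref{length prop} to the Noetherian algebra $K/\ker\vp$, which has finitely many points of each rank.
\end{proof}

\begin{prop}\label{counit prop}
Let $N\in G_\vp\dash\HH_\vp^{\lf}$. Then $\Psi_\vp N\in\C_d$, there is a natural isomorphism $D_\vp\Psi_\vp N\simeq N$, and $D_\psi\Psi_\vp N=0$ for $\psi\not\simeq\vp$.
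\end{prop}
\begin{proof}
Put $n=d-|\vp|$, $U=\F^n$, $G=G_\vp$, and $F=F(1)^{\otimes n}$. The simple Hopf modules are killed by $\ker\vp$, so $N\otimes F$ is tame. By (\ref{N tensor}), $\bT^m_\psi(N\otimes F)$ vanishes unless $m\leq n$ and $\psi$ maps injectively to $\vp$. This proves the first and last assertions.

Let $Y=D_\vp(N\otimes F)$. It has two commuting actions of $G$. One, written $g_*y$, is carried by all values of $D_\vp$. The other, written $g\cdot y$, comes from the diagonal action on $N\otimes F$. By exactness, $D_\vp\Psi_\vp N$ is the module of invariants for the second action.

Let $h:T_U(N\otimes F)\ra N$ be adjoint to the inclusion $N\otimes F\subset N\otimes H_U$. The map $\mu\circ T_Eh$ induces a map of Hopf modules $e:Y\ra N$. Equivariance of the coaction and of $F\subset H_U$ gives
\begin{equation}\label{equiv}
e(g_*(g\cdot y))=g\,e(y).
\end{equation}

Since $T_UF(1)=F(1)\oplus U$, the module $\bT^nF$ is concentrated in degree $0$. It has a basis consisting of the permutations of $u_1\otimes\dots\otimes u_n$, where the $u_i$ are the standard basis of $U$. So (\ref{N tensor}) reads
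$$Y\simeq\prod_{W_\vp}N\otimes\F[\Sigma_n],$$
and $e$ is the component indexed by the identity of $G$. In other words, $y\mapsto(e(g_*y))_{g\in G}$ is an isomorphism $Y\ra\prod_GN$.

By (\ref{equiv}), $y\mapsto(e(g\cdot y))_{g\in G}$ is also an isomorphism. Under it, the invariants for the second action correspond to the constant families. So $e$ maps these invariants isomorphically onto $N$, and it does so equivariantly by (\ref{equiv}).
\end{proof}

The last proposition lifts subobjects through $D$.

\begin{prop}\label{lift prop}
Let $M\in\PP_d$ and $N=D_\vp M$. Let $N'\subset N$ be a $G_\vp$--stable Hopf submodule such that $N/N'$ has finite length. Then there is a subobject $M'\subset M$ with $D_\vp M'=N'$, and with $D_\psi M'=D_\psi M$ for all $\psi\not\simeq\vp$.
\end{prop}
\begin{proof}
Put $n=d-|\vp|$, $U=\F^n$, $V=E\oplus U$, and $\chi=\vp[U]$. Let
$$Z=\sum_{\gamma\in\End(U)}\gamma_*N'\subset M_\chi.$$
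We establish three properties of $Z$.

\smallskip
\noindent{\bf (a)} \emph{$Z$ is a Hopf submodule of $M_\chi$ over $\chi$.}

Let $U'$ be a second copy of $U$, and let $q:U\oplus U'\ra U$ be the projection. Form $c_n$ using the coordinates of $U$. As the cross effects of order greater than $n$ vanish,
$$q_*:c_nM_{\vp[U\oplus U']}\ra N$$
is an isomorphism, whose inverse is induced by the inclusion of $U$. Let $\tilde N'$ be the preimage of $N'$.

By (H3), $c_n$ and $q_*$ are maps of Hopf modules over $\vp[U']$, where $N$ has the structure pulled back along $\vp[U']\ra\vp$. So $\tilde N'$ is a Hopf submodule over $\vp[U']$. The map $(\gamma,1):U\oplus U'\ra U$ identifies $U'$ with $U$. By (H3) again, $\gamma_*N'=(\gamma,1)_*\tilde N'$ is a Hopf submodule over $\chi$.

\smallskip
\noindent{\bf (b)} \emph{$\alpha_*N'\subset Z$ for every morphism $\alpha:\chi\ra\chi$.}

By (\ref{morphisms}), $\alpha(v,u)=(wv,\beta v+\gamma u)$ with $w\in W_\vp$. Define $j:V\ra E\oplus U\oplus U'$ by $j(v,u)=(wv,u,\beta v)$. This commutes with the $\epsilon_i$, and $qj=w\oplus1$. So $j_*N'\subset\tilde N'$. Since $\alpha=(\gamma,1)j$, the claim follows.

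\smallskip
\noindent{\bf (c)} \emph{$c_nZ=N'$.}

The functor $U\mapsto M_{\vp[U]}$ has degree at most $n$. So $\gamma\mapsto c_n\gamma_*c_n$ is given by a polynomial of degree at most $n$ in the entries of $\gamma$, with all exponents less than $p$. It vanishes whenever a row or column of $\gamma$ is zero. Hence the only monomials which occur are the $\prod_i\gamma_{\sigma(i),i}$, with $\sigma\in\Sigma_n$. Evaluating at permutation matrices shows that their coefficients are the $\sigma_*c_n$. These preserve $N'$.

\smallskip
Now choose $t$ so that the primitives of $N/N'$ lie in degrees at most $t$. Put $Q=M_\chi/(Z+M_\chi^{>t})$. By (H2), the projection onto $Q$ induces a map of Hopf modules $\tilde f:M_\chi\ra H_V\otimes Q$. By (a), it kills $Z$. Let $f:M\ra H_V\otimes Q$ be its restriction, and let $M'=\ker f$.

As $Q\in\U_0$, formula (\ref{N stalk}) applies to $H_V\otimes Q$. By (H1), the component of $f$ on a stalk $M_\omega$ indexed by $\alpha:\omega\ra\chi$ is $\tilde f\alpha_*$. So
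\begin{equation}\label{kernel}
M'_\omega=\{x\in M_\omega\mid \tilde f\alpha_*x=0\text{ for all }\alpha:\omega\ra\chi\}.
\end{equation}

With (b), this gives $N'\subset D_\vp M'$. Taking $\alpha=1$ gives $M'_\chi\subset Z+M_\chi^{>t}$, and so $D_\vp M'\subset N'+N^{>t}$ by (c). Thus $D_\vp M'/N'$ is a subcomodule of $N/N'$ with no nonzero primitives. It is therefore zero.

Finally, let $\psi\not\simeq\vp$ be finite, and put $m=d-|\psi|$. By (\ref{morphisms}), a morphism $\alpha:\psi[m]\ra\chi$ has the form $\alpha(v,u)=(\iota v,\beta v+\gamma u)$, where $\iota:\psi\ra\vp$ is injective. It is not bijective, so $m>n$. Extending $\beta$ along $\iota$, we can factor $\alpha$ through $\iota\oplus1:\psi[m]\ra\vp[m]$. This last map carries $D_\psi M$ into $\bT^m_\vp M=0$. By (\ref{kernel}), $D_\psi M'=D_\psi M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layer thm} and Corollary \ref{simple cor}]
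Let $M_1$ and $M_2$ have finite length in $\C_d/\C_{d-1}$, and let $g:DM_1\ra DM_2$ be a morphism. By Proposition \ref{fl prop}, $D(M_1\oplus M_2)$ has finitely many nonzero components, each of finite length.

Apply Proposition \ref{lift prop} to each of these components, and intersect. This gives $M'\subset M_1\oplus M_2$ such that $DM'$ is the graph of $g$. The projection $M'\ra M_1$ is invertible in the quotient category, because $D$ reflects isomorphisms. The composite $M_1\simeq M'\ra M_2$ lifts $g$.

So $D$ is fully faithful on objects of finite length. Maps out of such objects commute with directed unions, and so $D$ is fully faithful on locally finite objects.

By Proposition \ref{counit prop}, $\Psi_\vp$ sends objects of finite length to objects of finite length in the quotient. It also preserves directed unions. So $\bigoplus_\vp\Psi_\vp$ takes values in $(\C_d/\C_{d-1})^{\lf}$, and it is inverse to $D$ by the same proposition. The corollary now follows from Lemma \ref{simple lem}.
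\end{proof}

\section{Noetherian algebras and examples}

\begin{proof}[Proof of Theorem \ref{noeth thm}]
We first check that $K_{\vp[U]}=K_\vp$ for all $\vp$ and $U$. By Lemma \ref{mono lem}, it suffices to do this when $\vp$ has rank $0$ and $U=\F$. We may then assume that $K$ is connected. The module of indecomposables $Q$ of $K$ is finite, so the indecomposables of the connected algebra $K_{\vp[1]}$ are $TQ=Q$. Hence the split injection $K\ra K_{\vp[1]}$ is onto.

Let $N\in\HH_\vp$. The adjunction for $T_U$, followed by (H1) for the algebra $T_UK$, now gives
$$\Hom_\C(M,N\otimes H_U)\simeq\Hom_{\HH_\vp}(M_{\vp[U]},N).$$
Write $\bar H=H_\F^{>0}$. Passing to cross effects, we obtain
$$\Hom_\C(M,N\otimes\bar H^{\otimes m})\simeq\Hom_{\HH_\vp}(\bT^m_\vp M,N).$$

Let $M\in\C_d$ and $n=d-|\vp|$. These groups vanish for $m=n+1$. Since $F(1)$ is the module of primitives in $H_\F$, the module $F(1)^{\otimes n}$ is the common kernel of $n$ maps $\bar H^{\otimes n}\ra\bar H^{\otimes n+1}$. Therefore
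$$\Hom_\C(M,N\otimes F(1)^{\otimes n})\simeq\Hom_{\HH_\vp}(D_\vp M,N).$$
Taking $G_\vp$--invariants gives the adjunction. Its counit is the isomorphism $e$ of Proposition \ref{counit prop}. So $D$ inverts the unit $M\ra\bigoplus_\vp\Psi_\vp D_\vp M$, and this gives the exact sequence.

Finally, $\bT^n_\vp(K\otimes F(m))=K_\vp\otimes T_E\bT^nF(m)$ vanishes for $n>m$. The rank of a finite point is at most the Krull dimension $r$ of the ring $K$. So $K\otimes F(m)\in\C_{r+m}$, and these modules generate $\C$.
\end{proof}

\begin{ex}
Let $K=H^*(B\Gamma)$, with $\Gamma$ a compact Lie group. By Lannes' calculation of $T_EK$ (see \cite{L,Hd}), the finite points correspond to the conjugacy classes of elementary abelian $p$--subgroups $E\subset\Gamma$. One has $K_\vp=H^*(BC_\Gamma(E))$ and $W_\vp=N_\Gamma(E)/C_\Gamma(E)$.

If $\Gamma=V$ is elementary abelian, then $K_\vp\simeq H_E\otimes H_{V/E}$. Taking primitives identifies $\HH_\vp$ with $H_{V/E}\dash\U$, and so
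$$\C_d/\C_{d-1}\simeq\prod_{E\subset V,\ \dim E\leq d}\Sigma_{d-\dim E}\dash(H_{V/E}\dash\U)_0.$$
\end{ex}

\begin{ex}
Let $p=2$ and $K=H^*(K(\mathbb Z/2,2))$. The points of $K$ are the quadratic forms over $\F_2$. By Lemma \ref{finite lem}, the finite points are the anisotropic forms: $0$, $x^2$, and $x^2+xy+y^2$, of ranks $0$, $1$, and $2$. So, for $d\geq2$, the category $\C_d/\C_{d-1}$ has three factors, with groups $\Sigma_d$, $\Sigma_{d-1}$, and $GL_2(\F_2)\times\Sigma_{d-2}$.
\end{ex}

The remaining examples show that the hypotheses in our theorems cannot be dropped. In each one, the only finite point has rank $0$, and $\bT^n_\vp=\bT^n$.

\begin{ex}\label{tame ex}
Let $K$ be an exterior algebra on infinitely many generators of degree $1$, with trivial Steenrod operations. Then $K\in\PP_0$. Every Noetherian quotient of $K$ is finite, but no nonzero element of $K$ is killed by a power of $K^{>0}$. So $K$ is not tame, and it lies in no $\C_d$.
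\end{ex}

\begin{ex}\label{full ex}
Let $K$ be the square zero algebra $\F\oplus\bigoplus_{i\geq1}\Sigma^iF(1)$, which is connected and of finite type. Consider the quotient
$$M=F(1)\oplus\bigoplus_{i\geq1}\Sigma^iF(1)\otimes\big(F(1)/F(1)^{>i}\big)$$
of $K\otimes F(1)$. Let $M_0$ be the same unstable module, with $K^{>0}$ acting as zero. Both lie in $\C_1$. Since $\bT$ kills the finite modules $F(1)/F(1)^{>i}$, the ideal $K^{>0}$ kills $\bT M$. Thus $DM\simeq DM_0$.

An isomorphism $M\simeq M_0$ in $\C/\C_0$ would give a subobject $M'\subset M$ such that $M/M'$ and $K^{>0}M'$ lie in $\U_0$. Then $M'$ would meet the first summand $F(1)$ nontrivially. For large $i$, the module $K^{>0}M'$ would contain the tensor product of $\Sigma^iF(1)$ with a nonzero module, and this is not in $\U_0$. As $D$ reflects isomorphisms, it is not full on $\C_1/\C_0$.
\end{ex}

\begin{ex}\label{adjoint ex}
The square zero algebra $K=\F\oplus\Sigma F(1)$ is $\A$--finitely generated, and $K\in\C_1$. Here $DK=\Sigma\F$ and $\Psi_\vp DK=\Sigma F(1)$. There is no nonzero map $K\ra\Sigma F(1)$ in $\C$. So the adjunction of Theorem \ref{noeth thm} fails for this algebra, although the equivalence of Theorem \ref{layer thm} holds on the whole quotient.
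\end{ex}

\end{document}
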